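\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{atheorem}{Theorem}[section]
\newtheorem{adefinition}[atheorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqb}{\overline{\mathbb{F}}_q}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
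\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Local systems and Higgs bundles without the trace formula]
{Generic $\ell$-adic local systems and Higgs bundles: a proof without the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve over $\Fq$ with a non-empty set of punctures. H.~Yu proved that the Frobenius-fixed $\ell$-adic local systems with given generic, tame, regular semisimple local monodromies are counted, up to a power of $q$, by the stable logarithmic Higgs bundles with suitable residues. We give a short proof of this theorem in the same generality. After the Langlands correspondence, the two numbers are read off from the logarithms of two series, which count vector bundles with an automorphism and with an endomorphism. The series are compared by primary decomposition. Neither the Arthur--Selberg trace formula nor its Lie algebra analogue is used.
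\end{abstract}
\maketitle

\section{Introduction}

On a punctured Riemann surface, local systems and Higgs bundles are tied together by Simpson's correspondence \cite{Simpson}. For $\ell$-adic local systems on a curve over a finite field, the known relation is numerical. Drinfeld \cite{Drinfeld} counted the irreducible rank two local systems fixed by Frobenius and found an answer that resembles the number of points of a variety. Deligne \cite{Deligne} conjectured that this persists in any rank and with prescribed ramification. Cases of his conjectures are proved in \cite{DF}, \cite{Yu1} and \cite{Yu2}. Recently Abe and Yu \cite{AY} expressed such numbers by a Lefschetz formula on a $p$-adic moduli space of connections. The comparison of that formula with Higgs bundles is left open there.

For generic, tame, regular semisimple ramification, Yu \cite[Theorem 1.2]{Yu} identified the number of local systems with a number of Higgs bundles. His proof, the only one we know in this generality, compares the Arthur--Lafforgue trace formula with a trace formula for the Lie algebra. The purpose of this article is to replace that comparison by an elementary argument. We do not revisit the other results of \cite{Yu}, on parabolic Higgs bundles and on divisibility by the class number.

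\subsection{The counting theorem}\label{statement}
Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\Fq$. Let $S$ be a non-empty finite set of closed points, of total degree $s$. Denote by $\overline X$ and $\overline S$ their base changes to $\Fqb$, and by $\Frob$ the Frobenius endomorphism of $\overline X$. Fix a prime $\ell\nmid q$ and an integer $n\geq 1$.

The tame inertia group at a point $x\in\overline S$ is $\widehat{\mathbb Z}^{p'}(1)=\varprojlim_{(m,q)=1}\mu_m(\Fqb)$. For each $x$, let $\RR_x$ be a direct sum of $n$ distinct $\overline{\mathbb Q}_\ell$-valued characters of this group. We assume throughout that
\begin{equation}\label{hyp}
\Frob^*\RR_{\Frob(x)}\cong\RR_x\quad(x\in\overline S),\qquad \prod_{x\in\overline S}\det\RR_x=1.
\end{equation}
Here $\Frob^*$ raises characters to the $q$-th power. Let $E_n(\RR)$ be the set of isomorphism classes of rank $n$ local systems on $\overline X-\overline S$ with local monodromy $\RR_x$ at every $x$, and let $E_n^{irr}(\RR)$ be the subset of irreducible ones. The family $\RR$ is called \emph{generic} if these two sets are equal.

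Put $D=K_X+\sum_{v\in S}v$, so that $\cO_X(D)=\Omega^1_X(S)$. By a Higgs bundle we mean a vector bundle $\cE$ on $X$ with a morphism $\varphi:\cE\to\cE(D)$. For $e$ prime to $n$, let $\MM_n^e(D)$ be the coarse moduli space of semistable Higgs bundles of rank $n$ and degree $e$ \cite{Nitsure}. Let $\mathcal R$ be the affine space over $\Fq$, of dimension $ns$, of families $o=(o_v)_{v\in S}$, where $o_v$ is a monic polynomial of degree $n$ over the residue field $\kappa_v$. The characteristic polynomials of the residues of $\varphi$ define a morphism $\res:\MM_n^e(D)\to\mathcal R$. We write $\MM_n^e(o)=\res^{-1}(o)$.

\begin{adefinition}[\cite{Yu}]\label{similar}
A point $o\in\mathcal R(\Fq)$ is similar to $\RR$ if:
\begin{enumerate}
\item no $o_v$ has a multiple root;
\item $\sum_{v\in S}\Tr_{\kappa_v/\Fq}(\text{sum of the roots of }o_v)=0$;
\item for $x$ above $v$, the degrees of the irreducible factors of $o_v$ are, with multiplicity, the lengths of the orbits of $\varepsilon\mapsto\varepsilon^{|\kappa_v|}$ on the characters in $\RR_x$.
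\end{enumerate}
\end{adefinition}

\begin{atheorem}[Yu]\label{main}
Suppose that $\RR$ satisfies \eqref{hyp} and is generic, that $o$ is similar to $\RR$, and that $(e,n)=1$. Then
\[
|E_n^{irr}(\RR)^{\Frob^{*k}}|=q^{-\frac k2\dim\MM_n^e(o)}\,|\MM_n^e(o)(\mathbb F_{q^k})|\qquad\text{for all }k\geq1.
\]
\end{atheorem}

The right-hand side is $0$ when $\MM_n^e(o)$ is empty. Otherwise the dimension is $2\delta(n)+2$ (Proposition \ref{dimension}), where
\[
\delta(r)=(g-1)r^2+s\binom r2 .
\]
There is no restriction on $q$, on the characteristic or on the genus, and no genericity condition on $o$.

\subsection{The split case and the case of generic residues}
Direct arguments were known in two neighbouring situations. When Frobenius fixes every puncture and every character, Arinkin counts automorphic forms one bundle at a time and finds the number of geometrically indecomposable parabolic bundles \cite[Th\'eor\`eme 3.5]{Deligne}. When the residues are generic, so that no stability condition is needed, Letellier \cite{Letellier} (on $\mathbb P^1$) and Dobrovolska, Ginzburg and Travkin \cite{DGT} relate such parabolic bundles to Higgs fields with prescribed residues, following \cite{HLRV}. Theorem \ref{main} makes neither assumption.

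\subsection{Ingredients of the proof}
Take $k=1$. We define two conjugation-invariant functions on matrices. The function $\chi$ is the character of a representation attached to $\RR$. The function $\eta$ is the Fourier transform of the conjugacy class attached to $o$. Summing them over vector bundles with an endomorphism gives two series $Z(\chi)$ and $Z(\eta)$. Let $L(Z)$ be the coefficient of $\log Z$ in rank $n$ and degree $e$. For large $e$ prime to $n$ we prove
\[
|E_n^{irr}(\RR)^{\Frob^*}|\;=\;L(Z(\chi))\;=\;\frac{q-1}{q}\,L(Z(\eta))\;=\;q^{-\delta(n)-1}|\MM_n^e(o)(\Fq)|.
\]
The first equality comes from the Langlands correspondence. The third comes from Serre duality and one step of the Harder--Narasimhan filtration.

For the middle equality, primary decomposition writes $Z(\chi)$ and $Z(\eta)$ as Euler products over the closed points of the multiplicative group and of the affine line. A point of degree $m$ contributes only in ranks and degrees divisible by $m$, so $L$ sees only the rational points. There are $q-1$ of these in one case and $q$ in the other, and they all contribute the same amount.

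This argument takes the place of the two truncated trace formulas of \cite{Yu}, their convergence, their coarse expansions, and the vanishing theorem for the terms of those expansions. We also do without Deligne--Lusztig induction and the flatness of the Hitchin fibration. The case of Springer's hypothesis that \cite{Yu} quotes from \cite{Kazhdan,KV} is proved here in a few lines. The one deep input that remains is the Langlands correspondence, global and local.

\subsection{Origin of the ideas}
The passage from the group to the Lie algebra, with its factor $(q-1)/q$, is Yu's strategy. Section \ref{langlands} is a condensed form of his reduction \cite[Sections 2 and 3.3]{Yu}, which builds on \cite{Deligne}. The fact that only scalar semisimple parts contribute in coprime degree is due, for the truncated trace formula, to Chaudouard \cite{Chaudouard}. Counting positive bundles with endomorphisms, and factoring the resulting series by slopes, come from Schiffmann \cite{Schiffmann} and Mozgovoy--Schiffmann \cite{MS}; Mellit \cite{Mellit} treats the parabolic case. Lemma \ref{fields} is the Fourier computation used in \cite{HLRV} and \cite{Letellier}. The proof of Lemma \ref{springer} is a version of the triangularity argument for the classical Hall algebra \cite[Chapter II]{Macdonald}. What we add is that the dimensions of the spaces of automorphic forms are themselves the coefficients of such a series, and that one identity (Lemma \ref{average}) and an ordinary logarithm then give the whole comparison.

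\section{The Langlands correspondence}\label{langlands}

In this section we express $|E_n^{irr}(\RR)^{\Frob^*}|$ as a sum over vector bundles.

\subsection{Notation}
Let $F=\Fq(X)$, let $\AAA$ be its ring of ad\`eles, and let $\cO=\prod_v\cO_v$. Let $W_F$ be the Weil group of $F$. At a place $v$, let $W_v\supset\Gamma_v$ be the local Weil and inertia groups, and put $q_v=|\kappa_v|$. Put $\kappa=\prod_{v\in S}\kappa_v$. We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. A sum over bundles, with or without extra structure, is a sum over isomorphism classes. The restriction to $S$ of an endomorphism $u$ of a bundle of rank $r$ is a matrix $u_S\in M_r(\kappa)$, well defined up to conjugation.

Fix $o$ similar to $\RR$. For $v\in S$, choose $x$ above $v$ and view $\RR_x$ as a representation of $\Gamma_v$. By Definition \ref{similar} there is an index set $I_v$ such that
\[
\RR_x=\bigoplus_{i\in I_v}\tau_i,\qquad o_v=\prod_{i\in I_v}o_i,\qquad \dim\tau_i=\deg o_i=n_i .
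\]
Here each $\tau_i$ is the sum of one orbit of characters, and the $o_i$ are distinct monic irreducible polynomials.

Let $I=\bigsqcup_{v\in S}I_v$. For $J\subseteq I$ put $J_v=J\cap I_v$. We call $J$ \emph{balanced of rank} $r_J$ if $\sum_{i\in J_v}n_i=r_J$ for every $v\in S$. Thus $\emptyset$ and $I$ are balanced of ranks $0$ and $n$. \emph{The letter $J$, with or without primes, always denotes a balanced subset.} Put
\[
\tau_{J,v}=\bigoplus_{i\in J_v}\tau_i,\qquad o_{J,v}=\prod_{i\in J_v}o_i .
\]
An $\ell$-adic representation of $W_F$ has \emph{type} $J$ if it is unramified outside $S$ and restricts to $\tau_{J,v}$ on $\Gamma_v$ for each $v\in S$. By \eqref{hyp}, having type $I$ means that the underlying local system on $\overline X-\overline S$ lies in $E_n(\RR)$.

\subsection{The local correspondence}
Fix $v\in S$. We write $\times$ for parabolic induction, normalized in the case of $F_v$. For a smooth representation $\pi$ of $GL_r(F_v)$, let $\overline\pi$ be the representation of $GL_r(\kappa_v)$ on the vectors fixed by the kernel of $GL_r(\cO_v)\to GL_r(\kappa_v)$. This functor is exact, and it commutes with $\times$ by the Iwasawa decomposition. We use three standard facts.

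\begin{enumerate}
\item[(L1)] (\cite{Green}, \cite[\S\S8--9]{Zelevinsky}.) An irreducible cuspidal representation of $GL_r(\kappa_v)$ has dimension $\prod_{j=1}^{r-1}(q_v^j-1)$. A product $\lambda_1\times\dots\times\lambda_m$ of such representations does not depend on their order, and it is irreducible if they are pairwise distinct. Two such products share a constituent only if they have the same factors. The invariants of the product under the unipotent radical of the standard parabolic subgroup with blocks $(r',r'')$ are
\[
\bigoplus_A\Big(\mathop{\times}_{j\in A}\lambda_j\Big)\boxtimes\Big(\mathop{\times}_{j\notin A}\lambda_j\Big),
\]
where $A$ runs over the subsets of $\{1,\dots,m\}$ of total rank $r'$.

\item[(L2)] (\cite{LRS}, \cite{BZ}.) The local Langlands correspondence matches supercuspidal representations with irreducible representations of $W_v$. It respects twists and takes central characters to determinants. Every irreducible $\pi$ is a subquotient of a product $\pi_1\times\dots\times\pi_m$ of supercuspidals, and $W_v$ acts on its Weil--Deligne parameter by the sum of the parameters of the $\pi_j$. The product is irreducible if no two $\pi_j$ are unramified twists of each other.

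\item[(L3)] (\cite{BH}, \cite[\S6]{MP}, \cite{Vigneras}.) For $\pi$ supercuspidal, $\overline\pi\neq0$ if and only if the parameter of $\pi$ is tame. In that case $\overline\pi$ is irreducible and cuspidal, and it determines $\pi$ up to an unramified twist.
\end{enumerate}

Each $\tau_i$ extends to an irreducible representation of $W_v$, uniquely up to an unramified twist. By (L2) and (L3) there is therefore an irreducible cuspidal representation $\rho_i$ of $GL_{n_i}(\kappa_v)$ such that, for every supercuspidal $\pi$ with parameter $\sigma$,
\begin{equation}\label{cusp}
\overline\pi\cong\rho_i\iff\sigma|_{\Gamma_v}\cong\tau_i .
\end{equation}
In particular the $\rho_i$, $i\in I_v$, are pairwise distinct. Put
\[
\rho_{J,v}=\mathop{\times}_{i\in J_v}\rho_i,\qquad\rho_J=\bigotimes_{v\in S}\rho_{J,v}.
\]
Then $\rho_J$ is an irreducible representation of $GL_{r_J}(\kappa)$, and of $GL_{r_J}(\cO)$ by inflation.

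\begin{lemma}\label{local}
Let $J\neq\emptyset$. Let $\pi$ be an irreducible smooth representation of $GL_{r_J}(F_v)$, and let $\sigma$ be an $\ell$-adic representation of $W_v$ whose Frobenius semisimplification corresponds to $\pi$. The multiplicity of $\rho_{J,v}$ in $\overline\pi$ is $1$ if $\sigma|_{\Gamma_v}\cong\tau_{J,v}$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Take $\pi_1,\dots,\pi_m$ as in (L2), and consider the condition
\[
(*)\qquad\text{the $\overline\pi_j$ are, up to order, the $\rho_i$ with $i\in J_v$.}
\]
If $\rho_{J,v}$ occurs in $\overline\pi$, then it occurs in $\overline\pi_1\times\dots\times\overline\pi_m$, and $(*)$ follows from (L3) and (L1). If $\sigma|_{\Gamma_v}\cong\tau_{J,v}$, then the irreducible constituents of $\sigma$ restrict to the $\tau_i$, and $(*)$ follows from \eqref{cusp}.

Conversely, assume $(*)$. Then $\pi=\pi_1\times\dots\times\pi_m$ by (L2), so $\overline\pi=\rho_{J,v}$. By \eqref{cusp}, inertia acts on the Weil--Deligne parameter by $\tau_{J,v}$. This is a sum of distinct characters, so the nilpotent operator, which commutes with inertia, is zero. Hence $\sigma|_{\Gamma_v}\cong\tau_{J,v}$.
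\end{proof}

\begin{lemma}\label{central}
Let $\omega_i$ be the central character of $\rho_i$. Then $\prod_{i\in I}\omega_i(c)=1$ for all $c\in\Fq^\times$.
\end{lemma}

\begin{proof}
Put $\omega_v=\prod_{i\in I_v}\omega_i$, and let $\xi=(\xi_m)_m\in\widehat{\mathbb Z}^{p'}(1)$. The chosen point $x$ above $v$ identifies $\kappa_v^\times$ with $\mu_{q_v-1}(\Fqb)$. By (L2) and local class field theory, $\det\RR_x(\xi)=\omega_v(\xi_{q_v-1})^{\pm1}$, where the sign depends only on the normalization of the reciprocity map. By \eqref{hyp}, the determinants at the points above $v$ are the $q^j$-th powers of this one, for $0\leq j<\deg v$. Their product is its $(q_v-1)/(q-1)$-th power, which is $\omega_v(\xi_{q-1})^{\pm1}$. Now multiply over $v$ and use \eqref{hyp} again.
\end{proof}

\subsection{The global correspondence}
Let $J\neq\emptyset$ have rank $r$, and let $G=GL_r$. Fix an id\`ele $a$ of degree $1$. We use two global facts.

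\begin{enumerate}
\item[(G1)] (Multiplicity one \cite{Shalika}.) The space of smooth cusp forms on $G(F)\backslash G(\AAA)/a^{\mathbb Z}$ is the direct sum of a set $\Pi_r$ of pairwise non-isomorphic irreducible representations.
\item[(G2)] (\cite[Th\'eor\`eme VI.9, Corollaire VII.5]{Lafforgue}.) There is a bijection $\pi\mapsto\sigma_\pi$ from $\Pi_r$ to the set of classes of irreducible $r$-dimensional $\ell$-adic representations $\sigma$ of $W_F$ that are unramified almost everywhere and satisfy $\det\sigma(a)=1$. It is compatible with twists and, at every place, with the local correspondence.
\end{enumerate}
In (G2), $\det\sigma$ has finite order, so $\sigma$ extends to the Galois group \cite[1.3.4, 1.3.14]{Weil2}. By Lemma \ref{local} and the uniqueness of spherical vectors outside $S$, for $\pi\in\Pi_r$ we have
\begin{equation}\label{mult}
\dim\Hom_{G(\cO)}(\rho_J,\pi)=
\begin{cases}1&\text{if $\sigma_\pi$ has type $J$,}\\0&\text{otherwise.}\end{cases}
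\end{equation}

Let $\cA_J$ be the space of all functions $f:G(F)\backslash G(\AAA)\to\rho_J^\vee$ such that $f(h\gamma)=\gamma^{-1}f(h)$ for $\gamma\in G(\cO)$. Equivalently, it is the space of $G(\cO)$-maps from $\rho_J$ to the functions on $G(F)\backslash G(\AAA)$. Let $\cA_J^d$ be the subspace of functions supported where $\deg\det h=d$. By Weil's dictionary between double cosets and vector bundles,
\begin{equation}\label{weil}
\cA_J^d\cong\prod_{\cE}(\rho_J^\vee)^{\Aut\cE},
\end{equation}
where $\cE$ has rank $r$ and degree $d$. The factor indexed by $\cE$ has dimension
\begin{equation}\label{mJ}
m_J(\cE)=\frac1{|\Aut\cE|}\sum_{u\in\Aut\cE}\tr\rho_J(u_S).
\end{equation}
We call a non-empty $J$ \emph{occupied} if $\cA_J\neq0$.

\begin{theorem}\label{automorphic}
Suppose that $\RR$ is generic.
\begin{enumerate}
\item The set $I$ is not a disjoint union of two or more occupied subsets.
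\item For every $d\in\mathbb Z$, we have $\dim\cA_I^d=|E_n^{irr}(\RR)^{\Frob^*}|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\cA_J$ contains a function that is not cuspidal. Its constant term along some standard maximal parabolic subgroup $MN$ is non-zero, hence non-zero on $M(\AAA)$ by the Iwasawa decomposition. There it is left $M(F)$-invariant and right $M(\cO)$-equivariant, with values in $(\rho_J^\vee)^{N(\kappa)}$. By (L1), this space is a sum of terms $\rho_{J'}^\vee\boxtimes\rho_{J''}^\vee$ with $J=J'\sqcup J''$. So one of these terms has a non-zero vector fixed by $\Aut\cE'\times\Aut\cE''$, for some bundles $\cE'$ and $\cE''$. By \eqref{weil}, $J$ is then a disjoint union of two occupied subsets.

Suppose instead that all of $\cA_J$ is cuspidal, and let $V_J$ be its subspace of $a$-invariant functions. Translation by $a$ shifts the degree by $r$. Together with (G1), this gives for any $d$
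\begin{equation}\label{V}
\cA_J^d\oplus\dots\oplus\cA_J^{d+r-1}\cong V_J=\bigoplus_{\pi\in\Pi_r}\Hom_{G(\cO)}(\rho_J,\pi).
\end{equation}

By induction on the rank, every occupied $J$ is now the type of some representation of $W_F$. Indeed, in the first case we take a direct sum, and in the second we use \eqref{V} and \eqref{mult}. A decomposition of $I$ as in (1) would thus give a reducible element of $E_n(\RR)$. This proves (1), and shows that \eqref{V} holds for $J=I$.

Hence $V_I$ is a sum of lines, one for each $\pi\in\Pi_n$ such that $\sigma_\pi$ has type $I$. By genericity, the local system underlying such a $\sigma_\pi$ lies in $E_n^{irr}(\RR)^{\Frob^*}$. Conversely, an element of this set extends to $W_F$. By Schur's lemma, the twists by $c^{\deg}$, $c\in\mathbb C^\times$, permute the classes of its extensions simply transitively. Such a twist multiplies $\det\sigma(a)$ by $c^n$, so the extensions with $\det\sigma(a)=1$ form one free orbit of $\mu_n(\mathbb C)$.

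Let $\zeta\in\mu_n(\mathbb C)$ act on $V_I$ as multiplication by the function $\zeta^{\deg\det}$. By (G2) and the last paragraph, this action permutes the lines freely, and its orbits are indexed by $E_n^{irr}(\RR)^{\Frob^*}$. So $V_I$ is a sum of $|E_n^{irr}(\RR)^{\Frob^*}|$ copies of the regular representation. Its eigenspace for the character $\zeta\mapsto\zeta^d$ is $\cA_I^d$, and (2) follows.
\end{proof}

\section{Two generating series}

In this section we define $Z(\chi)$ and $Z(\eta)$, relate the first to local systems, and compare their logarithms.

\subsection{Characters and Fourier transforms}
Fix a non-trivial character $\psi$ of $\Fq$. For $u,w\in M_r(\kappa)$ put $\langle u,w\rangle=\Tr_{\kappa/\Fq}\tr(uw)$. For $J$ of rank $r$, let $O_J\subseteq M_r(\kappa)$ be the set of matrices with characteristic polynomial $o_{J,v}$ at each $v$. We define two conjugation-invariant functions on $M_r(\kappa)$:
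\[
\chi_J(u)=\begin{cases}\tr\rho_J(u)&\text{if $u$ is invertible,}\\0&\text{otherwise,}\end{cases}
\qquad
\eta_J(u)=q^{-s\binom r2}\sum_{w\in O_J}\psi(\langle u,w\rangle).
\]
For $J=\emptyset$ both are equal to $1$.

\begin{lemma}\label{average}
Let $f$ be $\chi$ or $\eta$. Let $u'\in M_{r'}(\kappa)$ and $u''\in M_{r''}(\kappa)$, and let $J$ have rank $r=r'+r''$. Then
\[
q^{-sr'r''}\sum_{b\in M_{r'\times r''}(\kappa)}f_J\begin{pmatrix}u'&b\\0&u''\end{pmatrix}
=\sum_{\substack{J=J'\sqcup J''\\ r_{J'}=r'}}f_{J'}(u')\,f_{J''}(u'').
\]
\end{lemma}

\begin{proof}
Let $f=\chi$. Both sides vanish unless $u'$ and $u''$ are invertible. In that case the left side is the trace of $(u',u'')$ on the invariants of the unipotent radical, and (L1) applies.

Let $f=\eta$. Averaging over $b$ kills every $w\in O_J$ whose lower left block is non-zero. The remaining $w$ are those with diagonal blocks in $O_{J'}$ and $O_{J''}$, for a unique decomposition $J=J'\sqcup J''$, and with an arbitrary upper right block. That block does not affect the pairing and contributes a factor $q^{sr'r''}$. We conclude since $\binom r2=\binom{r'}2+\binom{r''}2+r'r''$.
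\end{proof}

\begin{lemma}[Springer's hypothesis for $GL_r$]\label{springer}
If $u\in M_{r_J}(\kappa)$ is nilpotent, then $\chi_J(1+u)=\eta_J(u)$.
\end{lemma}

\begin{proof}
Both functions are products over $v\in S$, and Lemma \ref{average} holds for each factor with the same proof. So we may work at a single place $v$. Put $\Delta(u)=\chi_J(1+u)-\eta_J(u)$. We use induction on $r=r_J$ and, for fixed $r$, on the rank of $u$.

The set $O_J$ is a single conjugacy class, with centralizer of order $\prod_i(q_v^{n_i}-1)$. From this and the dimensions in (L1) we get
\[
\eta_J(0)=\frac{\prod_{j=1}^r(q_v^j-1)}{\prod_{i\in J}(q_v^{n_i}-1)}=\dim\rho_J ,
\]
so $\Delta(0)=0$.

Let $u\neq0$. In a basis that begins with a basis of $\ker u$, the matrix $u$ is one of the matrices
\[
u_b=\begin{pmatrix}0&b\\0&u''\end{pmatrix},
\]
where $u''$ is fixed and nilpotent, and both diagonal blocks have size less than $r$. Lemma \ref{average} and the induction on $r$ give $\sum_b\Delta(u_b)=0$. If $\ker u_b\supsetneq\ker u$, then $\Delta(u_b)=0$ by the induction on the rank. If $\ker u_b=\ker u$, then for every $j$ the kernel of $u_b^{j+1}$ is the preimage of the kernel of $(u'')^j$, so $u_b$ is conjugate to $u$. The sum is therefore a positive multiple of $\Delta(u)$.
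\end{proof}

\subsection{Expressing $|E_n^{irr}(\RR)^{\Frob^*}|$ as a coefficient}
A vector bundle is \emph{positive} if its Harder--Narasimhan slopes are all $\geq0$, that is, if it has no quotient bundle of negative degree. The zero bundle is positive. Quotients and extensions of positive bundles are positive. The positive bundles of given rank and degree $d$ have slopes in $[0,d]$, so they form a bounded family, and there are finitely many of them over $\Fq$.

We work in the commutative ring
\[
\mathbb C[[z]][y_i: i\in I]/(y_i^2: i\in I).
\]
Put $y^J=\prod_{i\in J}y_i$. Then $y^{J'}y^{J''}$ is $y^{J'\sqcup J''}$ if $J'$ and $J''$ are disjoint, and $0$ otherwise. For $f=\chi$ or $\eta$, define
\begin{equation}\label{Z}
Z(f)=\sum_J\ \sum_{\substack{\cE\text{ positive}\\ \text{of rank }r_J}}\frac{y^Jz^{\deg\cE}}{|\Aut\cE|}\sum_{u\in\End\cE}f_J(u_S).
\end{equation}
Let $e\geq0$ be prime to $n$. For an element $Z$ congruent to $1$ modulo the $y_i$, define
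\[
L(Z)=\text{the coefficient of $y^Iz^e$ in }\log Z=\sum_{m\geq1}\frac{(-1)^{m-1}}m(Z-1)^m .
\]
The sum is finite, and $L(Z_1Z_2)=L(Z_1)+L(Z_2)$.

\begin{prop}\label{first}
If $\RR$ is generic and $e$ is large enough, then
\[
L(Z(\chi))=|E_n^{irr}(\RR)^{\Frob^*}|.
\]
\end{prop}

\begin{proof}
The determinant of $u\in\End\cE$ is a constant, so $u$ is invertible if and only if $u_S$ is. By \eqref{mJ}, the coefficient of $y^Jz^d$ in $Z(\chi)$ is thus the sum of $m_J(\cE)$ over the positive bundles of rank $r_J$ and degree $d$. In particular only occupied subsets appear in $Z(\chi)-1$. By Theorem \ref{automorphic}(1), the terms with $m\geq2$ do not contribute to $L(Z(\chi))$. So $L(Z(\chi))$ is the sum of $m_I(\cE)$ over the positive $\cE$ of degree $e$.

By Theorem \ref{automorphic}(2), only finitely many $\cE$ with $0\leq\deg\cE<n$ have $m_I(\cE)\neq0$. Tensoring with a line bundle of degree $1$ does not change $m_I$. Hence for large $e$, every $\cE$ of degree $e$ with $m_I(\cE)\neq0$ is positive. The sum is then $\dim\cA_I^e$, and Theorem \ref{automorphic}(2) applies.
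\end{proof}

\subsection{Euler products}

\begin{theorem}\label{second}
We have $q\,L(Z(\chi))=(q-1)\,L(Z(\eta))$.
\end{theorem}

\begin{proof}
Let $f$ be $\chi$ or $\eta$. Give a positive bundle $\cE$ with an endomorphism $u$ the weight
\[
f(\cE,u)=z^{\deg\cE}\sum_{J:\ r_J=\operatorname{rank}\cE}f_J(u_S)\,y^J .
\]
By the orbit formula, $Z(f)=\sum_{(\cE,u)}f(\cE,u)/|\Aut(\cE,u)|$.

The characteristic polynomial of $u$ has coefficients in $H^0(X,\cO_X)=\Fq$. If $u'$ and $u''$ have coprime characteristic polynomials, then all the matrices $\left(\begin{smallmatrix}u'_S&b\\0&u''_S\end{smallmatrix}\right)$ are conjugate, and Lemma \ref{average} becomes
\[
f(\cE'\oplus\cE'',u'\oplus u'')=f(\cE',u')\,f(\cE'',u'').
\]
Every pair $(\cE,u)$ is canonically the direct sum of its $P$-primary parts, for $P\in\Fq[t]$ monic irreducible. Its automorphism group is the product of theirs, and it is positive if and only if they are. Therefore
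\begin{equation}\label{euler}
Z(f)=\prod_{\deg P\leq n}Z_P(f),\qquad L(Z(f))=\sum_{\deg P\leq n}L(Z_P(f)),
\end{equation}
where $Z_P(f)$ is the sum over the pairs with $P(u)$ nilpotent.

For such a pair, the Galois group of $\Fq$ permutes transitively the generalized eigenbundles of $u$ on $\overline X$, one for each root of $P$. So $\deg P$ divides the rank and the degree of $\cE$. It therefore divides $r_J$ and $d$ for every monomial $y^Jz^d$ of $Z_P(f)$, and so for every monomial of $\log Z_P(f)$. Since $(n,e)=1$, we get $L(Z_P(f))=0$ unless $P=t-c$ with $c\in\Fq$.

It remains to compare these factors with $U=Z_t(\eta)$. Clearly $Z_t(\chi)=1$. For $i\in I_v$, let $\beta_i$ be the trace from $\kappa_v$ to $\Fq$ of the sum of the roots of $o_i$. For nilpotent $u$, the definition of $\eta_J$ and Lemma \ref{springer} give
\begin{align*}
\eta_J(c+u)&=\eta_J(u)\prod_{i\in J}\psi(c\beta_i)&&(c\in\Fq),\\
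\chi_J(c(1+u))&=\eta_J(u)\prod_{i\in J}\omega_i(c)&&(c\in\Fq^\times).
\end{align*}
So each $Z_{t-c}(\eta)$, and each $Z_{t-c}(\chi)$ with $c\neq0$, is obtained from $U$ by a substitution $y_i\mapsto\alpha_iy_i$. In every case $\prod_{i\in I}\alpha_i=1$, by Definition \ref{similar}(2) or by Lemma \ref{central}. Such a substitution commutes with $\log$ and fixes $y^I$, so it does not change $L$. By \eqref{euler},
\[
L(Z(\eta))=q\,L(U),\qquad L(Z(\chi))=(q-1)\,L(U).\qedhere
\]
\end{proof}

\section{Higgs bundles with prescribed residues}

In this section we compute $L(Z(\eta))$ and the dimension of $\MM_n^e(o)$.

\subsection{Counting Higgs fields}
A Higgs bundle $(\cE,\varphi)$ has \emph{type} $J$ if $\cE$ has rank $r_J$ and the residue $\Res\varphi$ along $S$ lies in $O_J$. A Higgs subbundle and the corresponding quotient then have types $J'$ and $J''$ with $J=J'\sqcup J''$.

\begin{lemma}\label{fields}
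On a vector bundle $\cE$ of rank $r=r_J$, the number of Higgs fields of type $J$ is $q^{\delta(r)}\sum_{u\in\End\cE}\eta_J(u_S)$.
\end{lemma}

\begin{proof}
The residue sequence and Serre duality give an exact sequence
\[
0\to H^0(\cEnd(\cE)\otimes\Omega^1_X)\to H^0(\cEnd(\cE)(D))\xrightarrow{\Res}M_r(\kappa)\to(\End\cE)^*,
\]
in which the last map sends $w$ to $u\mapsto\langle u_S,w\rangle$. So the number of Higgs fields with residue $w$ is
\[
\frac{|H^0(\cEnd(\cE)\otimes\Omega^1_X)|}{|\End\cE|}\sum_{u\in\End\cE}\psi(\langle u_S,w\rangle).
\]
The fraction equals $q^{(g-1)r^2}$ by Riemann--Roch. Now sum over $w\in O_J$.
\end{proof}

Let $\cC$ be a class of Higgs bundles whose members have a type and a positive underlying bundle. Put
\[
Z(\cC)=\sum_{H\in\cC}\frac{q^{-\delta(\operatorname{rank}H)}}{|\Aut H|}\,y^{\operatorname{type}H}z^{\deg H}.
\]
By Lemma \ref{fields} and the orbit formula, $Z(\eta)$ is the series of the class of all such Higgs bundles.

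\subsection{Semistability}
For Higgs bundles $H'=(\cE',\varphi')$ and $H''=(\cE'',\varphi'')$, consider the complex in degrees $0$ and $1$
\[
C(H'',H'):\quad\cHom(\cE'',\cE')\longrightarrow\cHom(\cE'',\cE')(D),\qquad b\mapsto\varphi'b-b\varphi''.
\]
Its hypercohomology $\HH^0$ is $\Hom(H'',H')$, and its $\HH^1$ classifies the extensions of $H''$ by $H'$ \cite{GK}.

\begin{lemma}\label{extensions}
Suppose that $H'$ and $H''$ have disjoint types, of ranks $r'$ and $r''$. Then
\[
\sum_{(H,H_1)}\frac1{|\Aut(H,H_1)|}=\frac{q^{\delta(r'+r'')-\delta(r')-\delta(r'')}}{|\Aut H'|\,|\Aut H''|},
\]
where the sum is over Higgs bundles $H$ with a Higgs subbundle $H_1\cong H'$ such that $H/H_1\cong H''$.
\end{lemma}

\begin{proof}
At a point of $S$ the two residues have no common eigenvalue, so the differential of $C(H'',H')$ is bijective there. It is therefore injective, and its cokernel is a torsion sheaf of degree
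\[
r'r''\deg D=\delta(r'+r'')-\delta(r')-\delta(r'').
\]
So $\HH^0=0$ and $|\HH^1|=q^{r'r''\deg D}$. The orbits of $\Aut H'\times\Aut H''$ on $\HH^1$ are the classes of pairs $(H,H_1)$. As $\HH^0=0$, the stabilizers are the groups $\Aut(H,H_1)$.
\end{proof}

\begin{prop}\label{third}
If $e/n\geq(n-1)|\deg D|$, then
\[
L(Z(\eta))=\frac{q^{-\delta(n)}}{q-1}\,|\MM_n^e(o)(\Fq)|.
\]
\end{prop}

\begin{proof}
Put $\mu=e/n$. Let $(\cE,\varphi)$ be semistable. Two consecutive Harder--Narasimhan slopes of the bundle $\cE$ differ by at most $\deg D$. Otherwise the step $\cE_1$ between them would satisfy $\Hom(\cE_1,(\cE/\cE_1)(D))=0$, and would be a destabilizing Higgs subbundle. So $\cE$ is positive if it has rank $\leq n$ and slope $\geq\mu$.

In the rest of the proof, slopes refer to the Harder--Narasimhan filtration of a Higgs bundle, and all Higgs bundles have a type. Let $\cC_{\geq}$ be the class of those whose slopes are all $\geq\mu$. They are positive by the first paragraph. Let $\cC_<$ be the class of the positive ones whose slopes are all $<\mu$. Both classes contain $0$.

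Any $H$ has a unique Higgs subbundle $H_1\in\cC_\geq$ such that the slopes of $H/H_1$ are all $<\mu$. In particular $\Aut(H,H_1)=\Aut H$. Since $H_1$ is positive, $H$ is positive if and only if $H/H_1\in\cC_<$. Lemma \ref{extensions} now gives
\[
Z(\eta)=Z(\cC_\geq)\,Z(\cC_<).
\]
Every monomial $y^Jz^d$ of $Z(\cC_<)-1$ has $d<\mu r_J$, so $L(Z(\cC_<))=0$. Every monomial of $Z(\cC_\geq)-1$ has $d\geq\mu r_J$. This inequality is strict when $r_J<n$, because $(n,e)=1$. So $y^Iz^e$ is not a product of two or more of these monomials, and $L(Z(\cC_\geq))$ is the coefficient of $y^Iz^e$ in $Z(\cC_\geq)$ itself.

The members of $\cC_\geq$ of type $I$ and degree $e$ are exactly the semistable Higgs bundles of this type and degree. As $(n,e)=1$, they are geometrically stable and have automorphism group $\Fq^\times$. Their isomorphism classes are the points of $\MM_n^e(o)(\Fq)$, by Hilbert's Theorem 90 and the vanishing of the Brauer group of $\Fq$.
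\end{proof}

\subsection{The dimension of the moduli space}

\begin{prop}\label{dimension}
For $(e,n)=1$, the scheme $\MM_n^e(o)$ is empty or smooth of dimension $2\delta(n)+2$.
\end{prop}

\begin{proof}
We work over $\Fqb$. Let $H=(\cE,\varphi)$ be a point of $\MM_n^e(o)$, and put $C=C(H,H)$. The tangent space of $\MM_n^e(D)$ at $H$ is $\HH^1(C)$, and the obstructions lie in $\HH^2(C)$ (see \cite{Nitsure}, \cite{BR}). Since $H$ is stable, its endomorphisms are scalars. By Serre duality, $\HH^2(C)$ is dual to the space of those that vanish on $\overline S$, so it is zero. Hence $\MM_n^e(D)$ is smooth at $H$, of dimension $n^2\deg D+1$ by Riemann--Roch.

At a matrix $w$ with distinct eigenvalues, the differential of the characteristic polynomial is surjective, and its kernel is the image of $[w,\cdot]$. Let $\cF\subseteq\cEnd(\cE)(D)$ be the subsheaf of sections whose residue lies in the image of $[\Res\varphi,\cdot]$, and let $C'\subseteq C$ be the subcomplex $\cEnd(\cE)\to\cF$. We obtain an exact sequence
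\[
\HH^1(C)\xrightarrow{\ d\res\ }T_o\mathcal R\longrightarrow\HH^2(C').
\]
Since $\cF\supseteq\cEnd(\cE)\otimes\Omega^1_X$, Serre duality embeds $\HH^2(C')^*$ in $\End H$. So $d\res$ has rank at least $ns-1$. By the residue theorem, $\res$ takes values in the hyperplane of Definition \ref{similar}(2). It is therefore smooth at $H$ as a map to this hyperplane, and its fibre has dimension
\[
n^2\deg D+1-(ns-1)=2\delta(n)+2.\qedhere
\]
\end{proof}

\section{Completing the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first reduce to $k=1$. Replacing $X$ by $X\otimes\mathbb F_{q^k}$ replaces $\Frob$ by $\Frob^k$, and $\MM_n^e(o)$ by its base change. It preserves \eqref{hyp}, genericity, and conditions (1) and (2) of Definition \ref{similar}. It also preserves condition (3). Indeed, over an extension of $\kappa_v$ of degree $m$, the polynomial $o_i$ and the orbit $\tau_i$ both break into $\gcd(m,n_i)$ parts of equal size.

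Now let $k=1$. Tensoring with a line bundle of degree $1$ gives an isomorphism $\MM_n^e(o)\cong\MM_n^{e+n}(o)$, so we may take $e$ as large as we wish. Proposition \ref{first}, Theorem \ref{second} and Proposition \ref{third} then give
\[
|E_n^{irr}(\RR)^{\Frob^*}|=L(Z(\chi))=\frac{q-1}q\,L(Z(\eta))=q^{-\delta(n)-1}\,|\MM_n^e(o)(\Fq)|.
\]
By Proposition \ref{dimension}, this is the required identity.
\end{proof}

\end{document}
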